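# Exact bootstrap inference without tuning: The Grenander estimator and other cube root problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordinary bootstrap fails for the Grenander estimator and for other estimators with cube root asymptotics, and its known repairs depend on a bandwidth, a step size or a resample size. We show that no such choice is needed. The bootstrap proposed here reflects the contribution of each observation about the point of interest with probability one half. It does not estimate the sampling distribution, yet its confidence sets have asymptotically exact coverage. For $M$-estimators this holds in any fixed dimension and at any rate of convergence, provided essentially that the local limit of the criterion is reversible. The maximum score estimator is covered, and in regular models the test is equivalent to that of Wilks. For the Grenander estimator the coverage is exact uniformly over classes of locally antisymmetric densities of unknown flatness, and at a smooth point its error is $O(n^{-1/3}\log^6 n)$. In one of these classes, every estimator of the sampling distribution is inconsistent at a generic density.

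## 1. Introduction

Let $\mathbb F_n$ be the empirical distribution function of $n$ independent observations from a nonincreasing density $f$ on $[0,\infty)$. The estimator $\tilde f_n$ of Grenander (1956) is the left derivative of the least concave majorant of $\mathbb F_n$. If $t_0>0$ and $f'(t_0)<0$, then by Prakasa Rao (1969)

$$n^{1/3}\{\tilde f_n(t_0)-f(t_0)\}\Rightarrow |4f(t_0)f'(t_0)|^{1/3}\mathop{\rm argmax}_u\{W(u)-u^2\},\tag{1.1}$$

where $W$ is two-sided Brownian motion. Kim and Pollard (1990) found the same behavior for many maximizers $\hat\theta_n$ of sample averages, among them the maximum score estimator of Manski (1975):

$$n^{1/3}(\hat\theta_n-\theta_0)\Rightarrow\mathop{\rm argmax}_{s\in\mathbb R^d}\{G(s)-\tfrac12s'Vs\}.\tag{1.2}$$

Here $G$ is a centered Gaussian process and $-V$ is the Hessian of the population criterion.

The curvatures $f'(t_0)$ and $V$ can be estimated only by smoothing, and one would like a bootstrap to make this unnecessary. The usual versions are inconsistent [Abrevaya and Huang (2005), Léger and MacGibbon (2006), Kosorok (2008)]. Sen, Banerjee and Woodroofe (2010), whose paper is our starting point, showed that even resampling from $\tilde f_n$ fails. They restored consistency by smoothing and by reducing the resample size.

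Other consistent methods also bring in a tuning parameter. They include subsampling and $m$ out of $n$ resampling [Delgado, Rodríguez-Poo and Wolf (2001), Lee and Yang (2020)], the smoothed bootstrap of Patra, Seijo and Sen (2018), the numerical bootstrap of Hong and Li (2020), and the reshaped bootstrap of Cattaneo, Jansson and Nagasawa (2020, 2024). The last of these adapts to the order of flatness of a monotone function when an upper bound on that order is known.

Some methods avoid tuning by other means. Monotone models have asymptotic pivots [Banerjee and Wellner (2001), Groeneboom and Jongbloed (2015), Deng, Han and Zhang (2021)], whose laws depend on the order of flatness. Rosen and Ura (2025) give a finite sample test for the binary response model, based on moment inequalities. Takatsu and Kuchibhotla (2025) treat general $M$-estimation by splitting the sample. Closest in its guarantees is the HulC of Kuchibhotla, Balakrishnan and Wasserman (2024), which takes the range of several estimates of a scalar computed from disjoint parts of the sample. Mallick, Sarkar and Kuchibhotla (2023) proved it uniformly valid for isotonic regression, using symmetry of the limit laws. To our knowledge, no bootstrap for (1.1) or (1.2) has been known that uses the whole sample, has no tuning parameter and gives asymptotically exact coverage.

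This paper constructs one. Split the process in (1.2) into its even and odd parts. The unknown drift is even, so the odd part is pure noise. When $G$ has stationary increments, the two parts are also independent. We may therefore keep the observed even part and resample only the odd part. This is achieved by replacing the criterion $m_{\theta+s}(X_i)$ of each observation with $m_{\theta+\varepsilon_is}(X_i)$, where the $\varepsilon_i$ are independent random signs. The curvature is never estimated: it stays in the part of the data that is held fixed.

The main results are as follows.

- For $M$-estimators, the resulting confidence set has asymptotically exact coverage and shrinks at the rate of the estimator, which need not be known (Theorem 3.2). This covers cube root problems and flatter maxima (Theorem 3.3), and there is no loss in regular problems (Corollary 3.4).
- For the Grenander estimator, no test has to be inverted. The interval is asymptotically exact, uniformly over classes in which the estimator need not have a limit law (Theorem 4.2). At smooth points its coverage error is $n^{-1/3}$ up to logarithms (Theorem 4.3).
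- In one such class, every method of estimating the sampling distribution fails at a generic density (Theorem 4.4).

The construction draws on several older ideas. Sign changes go back to Fisher and to Hartigan (1969). Their use without exact invariance is studied by Hoeffding (1952), Romano (1990) and Canay, Romano and Shaikh (2017). Conditioning to remove a nuisance drift is the principle of Moreira (2003) and Andrews and Mikusheva (2016). Cavaliere and Georgiev (2020) explain how a bootstrap with a random limit can be valid. What we add is the reflection of each observation's criterion in the parameter space, which requires no symmetry of the data.

Section 2 proves a limit theorem for reflected sums. It is applied to $M$-estimators in Section 3 and to the Grenander estimator in Section 4. Section 5 discusses the role of conditioning and the limitations of the method. The bound on the coverage error is proved in the Appendix.

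## 2. Asymptotic exchangeability

Weak convergence of processes refers to uniform convergence on compacta, and all suprema are assumed measurable. A process $Z$ is *reversible* if $Z(-\,\cdot)$ has the same law as $Z$. Its even and odd parts are $\{Z(s)\pm Z(-s)\}/2$. The variables $\varepsilon_i^j$ are independent fair signs, independent of the data, and $P^*$ is probability given the data. We fix $\alpha\in(0,1)$.

### 2.1. Convergence of reflected sums

For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be i.i.d. random functions, on domains that eventually contain every compact subset of $\mathbb R^d$. Put

$$Z_n^0=Z_n=\sum_{i=1}^n\xi_{n,i},\qquad Z_n^j(s)=\sum_{i=1}^n\xi_{n,i}(\varepsilon_i^js),\quad j\ge1 .$$

For a given $j\ge1$, let $Z_n^\pm$ be the sum of the $\xi_{n,i}$ with $\varepsilon_i^j=\pm1$, and let $N^\pm$ be the number of terms. Then

$$Z_n^j(s)=Z_n^+(s)+Z_n^-(-s).\tag{2.1}$$

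We control $Z_n^\pm$, given the signs, by an inequality of Montgomery-Smith (1993). For i.i.d. vectors $\zeta_i$, any seminorm and any $k\le n$,

$$P(\|\zeta_1+\dots+\zeta_k\|>t)\le3P(\|\zeta_1+\dots+\zeta_n\|>t/10).\tag{2.2}$$

**Proposition 2.1.** *Suppose that $Z_n\Rightarrow Z$, where $Z$ has continuous paths. Then for every $B\ge1$, $(Z_n^0,\dots,Z_n^B)$ converges weakly to a vector $(Z^0,\dots,Z^B)$ of continuous processes.*

(i) *The limit is exchangeable if and only if $Z$ is reversible.*

(ii) *Suppose that $Z=\mu+G$, with $\mu$ nonrandom and $G$ centered, Gaussian and reversible. Then $Z^j=\mathcal E+\mathcal O^j$ for $j\ge1$. Here $\mathcal E$ is the even part of $Z^0$, and the $\mathcal O^j$ are independent copies of the odd part of $G$, independent of $Z^0$.*

*Proof.* Apply (2.2) to the supremum norm on a ball and to the modulus of continuity on that ball. By (2.1), each $Z_n^j$ is asymptotically bounded and equicontinuous. It remains to find the finite-dimensional limits.

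Let $\lambda$ be a finite linear combination of point evaluations, and put $\varphi_n(\lambda)=E\exp\{i\lambda(\xi_{n,1})\}$. Since $\varphi_n(t\lambda)^n\to E\exp\{it\lambda(Z)\}$ for all real $t$, Theorem 1 of Feller (1971, Section XVII.1) gives

$$n\{\varphi_n(\lambda)-1\}\to\psi(\lambda).$$

Here $\psi(\lambda)$ is the value at $t=1$ of the continuous logarithm of $E\exp\{it\lambda(Z)\}$, so it depends only on the law of $\lambda(Z)$. For $e=\pm1$, write $\lambda^e(z)=\lambda(z(e\,\cdot))$. Then

$$E\exp\Big\{i\sum_{j=0}^B\lambda_j(Z_n^j)\Big\}=\Big[2^{-B}\sum_{e}\varphi_n\Big(\lambda_0+\sum_{j=1}^B\lambda_j^{e_j}\Big)\Big]^n\to\exp\Big\{2^{-B}\sum_e\psi\Big(\lambda_0+\sum_{j=1}^B\lambda_j^{e_j}\Big)\Big\},\tag{2.3}$$

where $e$ ranges over $\{\pm1\}^B$. This proves convergence.

If $Z$ is reversible, then $\psi(\lambda^{-1})=\psi(\lambda)$. The last exponent is then the average of $\psi(\sum_{j=0}^B\lambda_j^{e_j})$ over $\{\pm1\}^{B+1}$, which is symmetric in $\lambda_0,\dots,\lambda_B$. Conversely, $Z^1$ is always reversible. This proves (i).

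In (ii), reversibility makes the even and odd parts $G_e,G_o$ of $G$ uncorrelated. Hence

$$\psi(\lambda)=i\lambda(\mu)-\tfrac12{\rm Var}\,\lambda(G_e)-\tfrac12{\rm Var}\,\lambda(G_o).$$

The functional $\lambda^e$ equals $\lambda$ on even functions and $e\lambda$ on odd ones. With $\mu_e$ the even part of $\mu$, the exponent in (2.3) is therefore

$$i\lambda_0(\mu)+i\sum_{j\ge1}\lambda_j(\mu_e)-\tfrac12{\rm Var}\sum_{j\ge0}\lambda_j(G_e)-\tfrac12\sum_{j\ge0}{\rm Var}\,\lambda_j(G_o),$$

as asserted. ∎

### 2.2. Convergence of $p$-values

Let $T_n^0$ be a statistic. For $j\ge1$, let $T_n^j$ be a fixed function of the data and the $j$th vector of signs. Define

$$p_n=P^*(T_n^1\ge T_n^0),\qquad p_{n,B}=\frac{1+\#\{1\le j\le B:T_n^j\ge T_n^0\}}{B+1}.$$

**Lemma 2.2.** *Suppose that, for every $B$, $(T_n^0,\dots,T_n^B)$ converges in law to an exchangeable vector with $P(T^0=T^1)=0$. Then $p_n$ is asymptotically uniform on $(0,1)$, and $(B+1)p_{n,B}$ is asymptotically uniform on $\{1,\dots,B+1\}$.*

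*Proof.* The limit has no ties, so the rank of $T_n^0$ is asymptotically uniform. In particular,

$$E(1-p_n)^B=P(T_n^j<T_n^0\text{ for }1\le j\le B)\to1/(B+1).$$

These are the moments of the uniform distribution. ∎

### 2.3. A condition that excludes ties

**Lemma 2.3.** *Let the limit $Z$ in Proposition 2.1 be Gaussian and reversible, with $Z(0)=0$. Suppose that, almost surely, $\sup Z>0$ and $Z(s)\to-\infty$ as $|s|\to\infty$. Suppose also that $Z(s)\le0$ a.s. at each $s$ for which ${\rm Var}\{Z(s)-Z(-s)\}=0$. Then $P(\sup Z^0=\sup Z^1)=0$.*

*Proof.* Write $Z^j=\mathcal E+\mathcal O^j$ for $j=0,1$. Then $T^j:=\sup Z^j=\sup(\mathcal E+|\mathcal O^j|)$. Let $\tau=\max\mathcal E\ge0$.

We first show that $T^0>\tau$ a.s. If $\tau=0$, this is assumed. By continuity, $\mathcal E\le0$ a.s. on the set where ${\rm Var}\,\mathcal O^0$ vanishes. So if $\tau>0$, it is attained at a point $s^*$ outside that set, chosen as a function of $\mathcal E$. Then $T^0\ge\tau+|\mathcal O^0(s^*)|>\tau$ a.s.

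Next, $T_K=\sup_{|s|\le K}(\mathcal E+|\mathcal O^1|)$ is a convex function of $\mathcal O^1$. Gaussian measures are log-concave [Borell (1974)], so $x\mapsto P(T_K\le x\mid\mathcal E)$ is log-concave. It is positive for $x>\tau$, because a centered continuous Gaussian process charges every uniform ball about zero. Hence it is continuous on $(\tau,\infty)$.

Since $T^1=T_K$ for some integer $K$, the conditional law of $T^1$ given $\mathcal E$ has no atom above $\tau$. Finally, $T^0$ and $T^1$ are independent given $\mathcal E$. ∎

## 3. The reflection bootstrap for $M$-estimators

### 3.1. Generalities

Let $X_1,\dots,X_n$ be i.i.d. with law $P$, and let $M_n(\theta)=n^{-1}\sum_im_\theta(X_i)$ for $\theta\in\Theta\subset\mathbb R^d$. For a candidate value $\theta$, put

$$T_n(\theta)=\sup_\Theta M_n-M_n(\theta),\qquad T_n^*(\theta)=\sup_s\frac1n\sum_{i=1}^nm_{\theta+\varepsilon_is}(X_i)-M_n(\theta),$$

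where $s$ ranges over the vectors with $\theta\pm s\in\Theta$. The confidence set is

$$C_n=\{\theta:\ P^*(T_n^*(\theta)\ge T_n(\theta))>\alpha\}.$$

It contains every maximizer of $M_n$. Let $C_{n,B}$ be the Monte Carlo version, defined through $p_{n,B}$ with the same $B$ vectors of signs for all $\theta$.

The assumptions concern the local process

$$Z_n(s)=a_n\{M_n(\theta_0+A_ns)-M_n(\theta_0)\},$$

where $a_n>0$ and $A_n$ is an invertible matrix. Neither $a_n$ nor $A_n$ is used by the procedure.

**(M1)** The domain of $Z_n$ eventually contains each compact set, and $Z_n\Rightarrow Z$, where $Z$ is continuous and reversible.

**(M2)** There are nonrandom functions $D_n$ such that $\lim_{K\to\infty}\liminf_n\inf_{|s|>K}D_n(s)=\infty$ and, for every $\eta>0$,
$$\lim_{K\to\infty}\limsup_nP\Big(\sup_{|s|>K}\frac{|Z_n(s)+D_n(s)|}{D_n(s)}>\eta\Big)=0.$$

**(M3)** $P(\sup Z^0=\sup Z^1)=0$.

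Condition (M2), with $D_n=-EZ_n$, is what the usual peeling proof of a rate of convergence provides. Apart from reversibility and the exclusion of ties, these are thus the conditions from which the limit law of the estimator is normally derived. The law $P$ and the point $\theta_0$ may depend on $n$.

**Lemma 3.1.** *Assume* (M1) *and* (M2).

(i) *If $Y_n$ is $Z_n$, $Z_n^+$ or $Z_n^-$, then $\sup Y_n=O_P(1)$, and for every $c$,*
$$\lim_{K\to\infty}\limsup_nP\Big(\sup_{|s|>K}Y_n(s)>-c\Big)=0.$$

(ii) *Almost surely $Z^j(s)\to-\infty$ as $|s|\to\infty$, and $(\sup Z_n^j)_{0\le j\le B}\Rightarrow(\sup Z^j)_{0\le j\le B}$.*

*Proof.* Apply (2.2) to the summands of $Z_n+D_n$, with the seminorm $\sup_{|s|>K}|z(s)|/D_n(s)$. With probability tending to one as $n$ and then $K$ grow, $N^\pm\ge n/3$ and

$$|Z_n^\pm+(N^\pm/n)D_n|\le D_n/12\quad\text{on }\{|s|>K\}.$$

On this event $Z_n^\pm\le-D_n/4$ there. On $\{|s|\le K\}$, the processes $Z_n^\pm$ are bounded in probability by (2.2). The case of $Z_n$ is immediate, and (i) follows.

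By (2.1), the tail statement in (i) also holds for $Z_n^j$. It passes to $Z^j$ by the portmanteau theorem on compact annuli. All these processes vanish at $0$. So their suprema equal the suprema over $\{|s|\le K\}$ with probability close to one when $K$ is large, and Proposition 2.1 gives (ii). ∎

**Theorem 3.2.** *Under* (M1)–(M3),

$$P(\theta_0\in C_n)\to1-\alpha\qquad\text{and}\qquad\sup_{\theta\in C_n}|A_n^{-1}(\theta-\theta_0)|=O_P(1).$$

*The same holds for $C_{n,B}$, for any fixed $B$ such that $\alpha(B+1)$ is an integer.*

*Proof.* We have $a_nT_n(\theta_0)=\sup Z_n^0$ and $a_nT_n^*(\theta_0)=\sup Z_n^1$. The coverage statement follows from Lemma 3.1(ii), Proposition 2.1(i) and Lemma 2.2.

For $\theta=\theta_0+A_nu$, the inequality $T_n^*(\theta)\ge T_n(\theta)$ reads

$$\sup_s\{Z_n^+(u+s)+Z_n^-(u-s)\}\ge\sup Z_n,\tag{3.1}$$

and the right side is nonnegative. If $|u|>K$, then for each $s$ at least one of $u+s$ and $u-s$ has norm greater than $K$. The left side of (3.1) is therefore at most

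$$\max\Big\{\sup_{|v|>K}Z_n^+(v)+\sup Z_n^-,\ \ \sup Z_n^++\sup_{|v|>K}Z_n^-(v)\Big\}.$$

This bound does not involve $u$. Let $\Omega_{n,K}$ be the event that it is nonnegative. By Lemma 3.1(i), $\lim_K\limsup_nP(\Omega_{n,K})=0$.

If $C_n$ contains a point with $|u|>K$, then $P^*(\Omega_{n,K})>\alpha$, and this has probability at most $P(\Omega_{n,K})/\alpha$. For $C_{n,B}$ the corresponding bound is $B\,P(\Omega_{n,K})$. ∎

### 3.2. Cube root asymptotics

Now let $P$ be fixed, let $M(\theta)=Pm_\theta$, and let $\theta_0$ be an interior point of $\Theta$.

**(K1)** $\{m_\theta\}$ is a uniformly bounded VC-subgraph class. Near $\theta_0$,
$$P\sup_{|\theta-\theta_0|\le R}(m_\theta-m_{\theta_0})^2=O(R),\qquad P(m_\theta-m_{\theta'})^2=O(|\theta-\theta'|).$$

**(K2)** For all $s,t$, $\delta^{-1}P(m_{\theta_0+\delta s}-m_{\theta_0+\delta t})^2\to L(s-t)$ as $\delta\downarrow0$, where $L\not\equiv0$.

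**(K3)** $M(\theta_0)-M(\theta_0+s)=Q(s)+o(|s|^p)$, where $Q$ is continuous, even, positive off the origin and homogeneous of degree $p>1$. Also, $\sup_{|\theta-\theta_0|>\delta}M(\theta)<M(\theta_0)$ for every $\delta>0$.

Condition (K2) says that the limiting noise has stationary increments. The cube root case (1.2) is $p=2$ and $Q(s)=s'Vs/2$, where evenness is automatic.

**Theorem 3.3.** *Under* (K1)–(K3), *$P(\theta_0\in C_n)\to1-\alpha$ and $\sup_{\theta\in C_n}|\theta-\theta_0|=O_P(n^{-1/(2p-1)})$. The same holds for $C_{n,B}$ if $\alpha(B+1)$ is an integer.*

*Proof.* Take $b=n^{-1/(2p-1)}$, $A_n=bI$, $a_n=b^{-p}=(n/b)^{1/2}$ and $D_n=-EZ_n$. Then $Z_n+D_n$ is the empirical process indexed by the functions $b^{-1/2}(m_{\theta_0+bs}-m_{\theta_0})$.

For $|s|\le K$, these functions form classes of bounded VC index. Their envelopes have bounded second moments and are uniformly $O(b^{-1/2})=o(n^{1/2})$. Their squared $L_2(P)$ increments are $O(|s-t|)$ and converge to $L(s-t)$. By the central limit theorem for changing classes [van der Vaart and Wellner (1996), Theorem 2.11.22],

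$$Z_n\Rightarrow Z=G-Q,$$

where $G$ is continuous and centered Gaussian, with covariance $\{L(s)+L(t)-L(s-t)\}/2$. By (K2), $L(rs)=|r|L(s)$ for all real $r$. Hence $Z$ is reversible, and (M1) holds.

Choose $R_0$ and $c>0$ so that $D_n(s)\ge c\min(|s|,R_0/b)^p$. The maximal inequality for VC classes [ibid., Theorem 2.14.1] gives

$$E\sup_{|s|\le K}|Z_n+D_n|\le CK^{1/2},\qquad K\le R_0/b.$$

Summing over dyadic shells, the ratio in (M2) exceeds $\eta$ somewhere on $\{K<|s|\le R_0/b\}$ with probability $O(K^{1/2-p}/\eta)$. On $\{|s|>R_0/b\}$ it tends to zero uniformly, by the uniform law of large numbers. This gives (M2).

If $L(s)>0$, then $r\mapsto G(rs)$ is a multiple of Brownian motion, so $\sup Z>0$ a.s. If ${\rm Var}\{Z(s)-Z(-s)\}=2L(s)$ vanishes, then $Z(s)=-Q(s)\le0$. Lemmas 3.1(ii) and 2.3 now give (M3). ∎

**Example (maximum score).** Let $Y=\pm1$ and $m_\theta=Y\,1\{X^{(0)}+\theta'X^{(1)}\ge0\}$, with $\theta\in\mathbb R^d$ and $E|X^{(1)}|^2<\infty$. Put $U=X^{(0)}+\theta_0'X^{(1)}$. Assume the following.

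- The conditional density $g(u\mid x)$ of $U$ given $X^{(1)}=x$ is bounded, and continuous at $u=0$.
- The regression $\mu(u,x)=E(Y\mid U=u,X^{(1)}=x)$ satisfies $0\le\mu(u,x)/u\le C$, and $\mu(u,x)/u\to\kappa(x)$ as $u\to0$.
- The matrix $V=E\{\kappa(X^{(1)})g(0\mid X^{(1)})X^{(1)}X^{(1)\prime}\}$ is positive definite.

Then (K1) is immediate, and (K2) holds with $L(s)=E\{g(0\mid X^{(1)})|s'X^{(1)}|\}$. Moreover,

$$M(\theta_0)-M(\theta_0+s)=E\int_0^{-s'X^{(1)}}\mu(u,X^{(1)})\,g(u\mid X^{(1)})\,du=\tfrac12s'Vs+o(|s|^2).$$

The middle expression is nondecreasing along rays, so (K3) holds.

The bootstrap keeps $Y_i$ and the hypothesized index of each observation, and replaces $X_i^{(1)}$ by $\varepsilon_iX_i^{(1)}$. Neither the regressors nor the latent errors need be symmetric.

### 3.3. Regular problems

The same procedure can be used when the problem happens to be regular.

**Corollary 3.4.** *Suppose that* (M1) *and* (M2) *hold with $A_n=n^{-1/2}I$, $a_n=n$ and $Z(s)=s'N-s'Vs/2$. Here $N$ is a centered normal vector, not identically zero, and $V$ is positive definite. Let $c_\alpha$ be the upper $\alpha$ quantile of $N'V^{-1}N/2$. Then the conclusions of Theorem 3.2 hold. Moreover, for each $u$ and $\theta=\theta_0+n^{-1/2}u$, the events $\{\theta\in C_n\}$ and $\{nT_n(\theta)\le c_\alpha\}$ differ by an event of probability $o(1)$.*

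*Proof.* Apply Proposition 2.1(ii) to $Z_n(u+\cdot)-Z_n(u)$. The even part of its limit is the nonrandom function $-s'Vs/2$. By Lemma 3.1(i), the suprema again localize. So two replicates of $nT_n^*(\theta)$ converge jointly to independent copies of $N'V^{-1}N/2$, independent of the limit $(N-Vu)'V^{-1}(N-Vu)/2$ of $nT_n(\theta)$. Both laws are continuous. Taking $u=0$ gives (M3).

For any $u$, the first two moments of $P^*(nT_n^*(\theta)\ge x)$ show that it converges in probability to $P(N'V^{-1}N/2\ge x)$. The convergence is uniform in $x$ by continuity, and the last assertion follows. ∎

For a correctly specified log likelihood, the second event is the acceptance region of Wilks' test.

## 4. The Grenander estimator

Fix $t_0>0$ and write $f_0=f(t_0)$. For a function $z$ on an interval about the origin, define

$$\Lambda(z)=\inf_{u<0}\sup_{v\ge0}\frac{z(v)-z(u)}{v-u}.$$

This is the min–max formula for the left slope at $0$ of the least concave majorant [Robertson, Wright and Dykstra (1988)]. With $g_i(h)=1\{X_i\le t_0+h\}-1\{X_i\le t_0\}$,

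$$\Delta_n:=\tilde f_n(t_0)-f_0=\Lambda(z_n),\qquad z_n(h)=\frac1n\sum_{i=1}^ng_i(h)-f_0h,\quad h\ge-t_0.$$

The bootstrap statistic is

$$\Delta_n^*=\Lambda(\mathbb F_n^*),\qquad\mathbb F_n^*(h)=\frac1n\sum_{i=1}^ng_i(\varepsilon_ih),\quad|h|\le t_0.$$

In words, each observation is, with probability one half, reflected about $t_0$ and given mass $-1/n$. Grenander's recipe is then applied to the resulting signed measure on $[0,2t_0]$. The confidence interval is

$$I_n=\{x:\ P^*(|\Delta_n^*|\ge|\tilde f_n(t_0)-x|)>\alpha\}.$$

It is centered at $\tilde f_n(t_0)$, and its half-length is an upper $\alpha$ quantile of $|\Delta_n^*|$.

We use the switching argument of Groeneboom (1985) in the following form. Put

$$\Psi(a;z)=\sup_{v\ge0}\{z(v)-av\}-\sup_{u\le0}\{z(u)-au\}.$$

Directly from the definitions,

$$\Psi(a;z)>0\ \Longrightarrow\ \Lambda(z)\ge a,\qquad\Psi(a;z)<0\ \Longrightarrow\ \Lambda(z)\le a.\tag{4.1}$$

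### 4.1. Uniform validity

The function $D(h)=-Ez_n(h)=f_0h-F(t_0+h)+F(t_0)$ is convex and nonnegative, with $D(0)=0$. Let $S(h)=\{D(h)+D(-h)\}/2$ be its even part.

Let $\bar\varepsilon$ be the mean of the signs, and put $z_n^*(h)=\mathbb F_n^*(h)-f_0\bar\varepsilon h$. Then $z_n^*$ is the reflected version of the sum $z_n$ in the sense of Section 2, and

$$\Delta_n^*=\Lambda(z_n^*)+f_0\bar\varepsilon.$$

**Lemma 4.1.** *Let $0<r\le t_0$, $0<\eta<1$ and $\pi=F(t_0+r)-F(t_0)$. Let $z$ be $z_n$ or $z_n^*$. With probability at least $1-10\exp(-n\pi\eta^2/18)$,*

$$z(h)\le-\Big\{(1-\eta)\frac{\min\{D(r),D(-r)\}}r-\eta f_0\Big\}|h|\qquad\text{for all }|h|\ge r.$$

*Proof.* If $\mathbb U_k$ is the empirical distribution function of $k$ uniform variables, then $\mathbb U_k(x)/x$ is a reverse martingale. Doob's inequality and Chernoff's bound give [Wellner (1978)]

$$P\Big(\sup_{x\ge\pi}|\mathbb U_k(x)/x-1|>\eta\Big)\le2\exp(-k\pi\eta^2/3).$$

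For $|h|\ge r$, the interval between $t_0$ and $t_0+h$ has probability at least $\pi$ and at most $f_0|h|+D(h)$. So, outside an event of probability $4\exp(-k\pi\eta^2/3)$, a sum of $k$ given summands of $z_n$ is at most

$$(k/n)\{\eta f_0|h|-(1-\eta)D(h)\}\qquad\text{for all }|h|\ge r.$$

By convexity, $D(h)/|h|\ge\min\{D(r),D(-r)\}/r$. Taking $k=n$ settles the case of $z_n$. For $z_n^*$, use (2.1) and $P(\min N^\pm<n/3)\le2e^{-n/18}$. ∎

Let $c>0$, let $\rho$ be a positive function on $(0,t_0]$, and let $\omega$ be a nondecreasing function with $\omega(0+)=0$. Let $\mathcal F$ be the class of all nonincreasing densities with $f(t_0)\ge c$ and

$$\rho(h)\le S(h)\le h\,\omega(h),\qquad|D(h)-D(-h)|\le\omega(h)S(h),\qquad0<h\le t_0.\tag{4.2}$$

A density belongs to some such class if it is continuous and positive at $t_0$, is not constant near $t_0$, and satisfies $D(h)/D(-h)\to1$ as $h\to0$. This is the case whenever $f(t_0)>0$ and $f$ has a first nonvanishing derivative at $t_0$, of any order. Neither differentiability nor regular variation is required.

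Define $b_n$ and $\sigma_n$, which depend on $f$, by

$$S(b_n)=(f_0b_n/n)^{1/2},\qquad\sigma_n=S(b_n)/b_n=\{f_0/(nb_n)\}^{1/2}.$$

The function $S(b)/b^{1/2}$ increases continuously from zero, and $f_0\le1/t_0$. So $b_n$ is well defined for large $n$, and $b_n\to0$ uniformly over $\mathcal F$ by the lower bound in (4.2). The upper bound then gives $\sigma_n\to0$ and $nb_n\to\infty$. If $f'(t_0)<0$, then $\sigma_n\sim|f_0f'(t_0)/(2n)|^{1/3}$.

**Theorem 4.2.** *For every class $\mathcal F$ as above,*

$$\sup_{f\in\mathcal F}\big|P_f(f(t_0)\in I_n)-(1-\alpha)\big|\to0.$$

*The length of $I_n$ is $O_P(\sigma_n)$ uniformly over $\mathcal F$. This is the exact order of the error: along any sequence in $\mathcal F$, $\Delta_n/\sigma_n$ is tight and its limit laws have no atoms.*

*Proof.* It suffices to take an arbitrary sequence of densities in $\mathcal F$ and to argue along a subsequence. Write $b=b_n$ and $\sigma=\sigma_n$. Let $Z_n^0(u)=z_n(bu)/(b\sigma)$, and let $Z_n^j$ be its reflected versions. Then $\Delta_n/\sigma=\Lambda(Z_n^0)$. Since $f_0\bar\varepsilon/\sigma=O_P(b^{1/2})$, also $\Delta_n^*/\sigma=\Lambda(Z_n^1)+o_P(1)$.

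*Step 1: noise and drift.* Put $d_n(u)=D(bu)/(b\sigma)$ and $s_n(u)=S(bu)/S(b)$. Then

$$Z_n^j=W_n^j-d_n^j,$$

where $W_n^0$ is centered, the $W_n^j$ are its reflected versions, $d_n^0=d_n$, and $d_n^j(u)$ is a convex combination of $d_n(u)$ and $d_n(-u)$. By (4.2),

$$|d_n^j-s_n|\le\omega(Kb)s_n\qquad\text{on }[-K,K].$$

Also, $\{F(t_0+bu)-F(t_0)\}/(f_0b)\to u$ uniformly on compacta, and $nf_0b\to\infty$. So $W_n^0$ is a local uniform empirical process up to a time change tending to the identity, and $W_n^0\Rightarrow W$. By Proposition 2.1, the $W_n^j$ converge jointly to exchangeable Brownian motions $W^j=\mathcal E+\mathcal O^j$, $j\ge0$.

The functions $s_n$ are even and convex, with $s_n(0)=0$ and $s_n(1)=1$. Along a subsequence they converge pointwise to an even convex function $s$ with values in $[0,\infty]$, and $s(u)\le|u|$ on $[-1,1]$. Let

$$u_0=\sup\{u:s(u)<\infty\}\ge1,\qquad\kappa=\lim_{u\to\infty}s(u)/u\in[1,\infty].$$

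Define $Y^j=W^j-s$ on $(-u_0,u_0)$.

*Step 2: convergence of $\Psi$.* We claim that $\Psi(a;Z_n^j)\Rightarrow\Psi(a;Y^j)$, jointly for finitely many $j$ and finitely many $a\in(-\kappa,\kappa)$.

Given $a$, choose $\eta_0>0$ so that $s(K)/K>|a|+2\eta_0$ for all large $K$. Apply Lemma 4.1 with $r=Kb$ and $\eta=\eta_0\sigma/f_0$, for which $n\pi\eta^2\to K\eta_0^2$. It shows that $Z_n^j(u)-au<0$ for all $|u|\ge K$, with probability at least $1-10\exp(-K\eta_0^2/18)-o(1)$. The tails of $Y^j$ are negligible too, because $W^j(u)=o(|u|)$. So we may restrict all suprema to $[-K,K]$.

If $K<u_0$, then $s_n\to s$ uniformly on $[-K,K]$ and the claim follows. Suppose that $u_0<K$, and fix a small $\delta>0$.

- On $[0,u_0-\delta]$ the convergence of $s_n$ is uniform.
- Points beyond $u_0+\delta$ are irrelevant, since $s_n(u_0+\delta)\to\infty$.
- Since $s_n$ is nondecreasing, points of $[u_0-\delta,u_0+\delta]$ improve on $u_0-\delta$ by at most $o(1)$ plus the oscillation of $W_n^j(u)-au$ on that interval.

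The negative half-line is handled in the same way. Letting $\delta\to0$ proves the claim.

*Step 3: convergence of the slopes.* For $|a|<\kappa$, the two suprema in $\Psi(a;Y^j)$ are finite and convex in $a$, hence continuous. They are positive, by the behavior of Brownian motion at the origin. So they are approached at points bounded away from $0$, and $\Psi(\cdot\,;Y^j)$ is strictly decreasing.

As $a\uparrow\kappa$, the supremum over $u\le0$ tends to infinity. This is clear if $\kappa=\infty$, and otherwise follows from $s(u)\le\kappa|u|$ and the unboundedness of $W^j$. A symmetric statement holds as $a\downarrow-\kappa$. Thus $\Psi(\cdot\,;Y^j)$ has a unique zero $\Lambda^j\in(-\kappa,\kappa)$. By (4.1) and Step 2,

$$(\Lambda(Z_n^0),\dots,\Lambda(Z_n^B))\Rightarrow(\Lambda^0,\dots,\Lambda^B),\tag{4.3}$$

and the limit is exchangeable.

*Step 4: no ties.* Let $k(u)=\max\{-1,\min(u,1)\}$. Write $\mathcal O^1=\zeta k+\mathcal O'$, where $\zeta=\mathcal O^1(1)$ is normal and independent of $\mathcal O'$. The path properties used in Step 3 do not depend on $\zeta$.

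Increasing $\zeta$ strictly increases the first supremum in $\Psi(a;Y^1)$ and does not increase the second. So $\Lambda^1$ is strictly increasing in $\zeta$. Given $(\mathcal E,\mathcal O^0,\mathcal O')$, it therefore has no atoms, and $P(|\Lambda^0|=|\Lambda^1|)=0$.

Lemma 2.2, applied to $|\Delta_n|/\sigma$ and $|\Delta_n^*|/\sigma$, now gives the coverage. If the half-length of $I_n$ exceeds $K\sigma$, then $P^*(|\Delta_n^*|\ge K\sigma)>\alpha$. So the bound on the length follows from (4.3) and Markov's inequality. ∎

**Remark.** By (4.3) and the method of moments, $E^*\phi(\Delta_n^*/\sigma_n)$ converges in law along the subsequence to $E\{\phi(\Lambda^0)\mid\mathcal E\}$, for bounded continuous $\phi$. The bootstrap thus reproduces the conditional law of the error given the even part of the noise. By Lemma 2.2, the coverage statement also holds with $B$ replicates when $\alpha(B+1)$ is an integer. For example, $B=19$ suffices at level $0.95$.

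### 4.2. Coverage error

**Theorem 4.3.** *Suppose that $f(t_0+h)=f_0-\gamma h+O(h^2)$ as $h\to0$, where $f_0,\gamma>0$. Then*

$$P(f(t_0)\in I_n)=1-\alpha+O(n^{-1/3}\log^6n).$$

The proof is in the Appendix. Up to logarithms, this is the order of the Berry–Esseen bound of Han and Kato (2022) for Chernoff's approximation in isotonic regression. That approximation uses the true value of the derivative.

### 4.3. Nonexistence of a consistent bootstrap

Take $t_0=1$. Let $\mathcal G$ consist of the densities supported on $[0,2]$ with $f(1+h)=\frac12-g(h)$, where $g$ is odd and all its difference quotients lie in $[\frac18,\frac12]$. With the uniform metric, $\mathcal G$ is complete. It satisfies (4.2) with $\rho(h)=h^2/16$ and $\omega(h)=h$. So $I_n$ is asymptotically exact uniformly over $\mathcal G$, and $\sigma_n$ is of order $n^{-1/3}$ throughout.

Let $H_{n,f}$ be the distribution function of $\Delta_n$ under $f$. The next result uses a category argument in the manner of Putter and van Zwet (1996).

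**Theorem 4.4.** *Let $\hat H_n$ be any sequence of distribution functions computed from the data, possibly with randomization. The set of $f\in\mathcal G$ for which $\|\hat H_n-H_{n,f}\|_\infty\to0$ in probability is of the first category in $\mathcal G$.*

*Proof.* Let $f\in\mathcal G$ have $g(h)=h/4$ near $0$. Such densities are dense in $\mathcal G$. Given $L>0$ and large $n$, define $f_n\in\mathcal G$ by changing the slope of $g$ to $\frac12$ on $\{|h|\le Ln^{-1/3}\}$ and to $\frac18$ on $\{Ln^{-1/3}<|h|\le3Ln^{-1/3}\}$. Then $f_n=f$ outside these sets, and

$$\int(f_n-f)^2/f\le2L^3/n.$$

Hence the two $n$-fold product laws have total variation distance at most $1-\frac12e^{-2L^3}$.

By (4.3) and Brownian scaling, $n^{1/3}\Delta_n$ converges in law to $\Lambda(2^{-1/2}W-u^2/8)$ under $f$, and to $\Lambda(2^{-1/2}W-d_L)$ under $f_n$. Here $d_L$ depends only on $L$, equals $u^2/4$ on $[-L,L]$, and is at least $u^2/8$ everywhere.

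As $L\to\infty$, the second limit converges to $\Lambda(2^{-1/2}W-u^2/4)$, because for each $a$ the values of $\Psi$ eventually coincide. By (1.1), this has the law of $2^{1/3}$ times the first limit. So we may fix $L$, independently of $f$, such that the two limit laws have Kolmogorov distance $\tau>0$. With $R_n(f)=E_f\|\hat H_n-H_{n,f}\|_\infty$, the triangle inequality gives

$$\liminf_n\{R_n(f)+R_n(f_n)\}\ge\tfrac12\tau e^{-2L^3}=:3\eta.\tag{4.4}$$

Each $R_n$ is continuous on $\mathcal G$, since the $n$-fold product law is continuous in total variation and $f(1)$ is fixed. So the sets

$$\mathcal G_N=\{f:R_n(f)\le\eta\text{ for all }n\ge N\}$$

are closed. If $\mathcal G_N$ had an interior point, its interior would contain an $f$ as above, and also $f_n$ for all large $n$. This contradicts (4.4). Finally, every density at which $\hat H_n$ is consistent lies in some $\mathcal G_N$. ∎

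The theorem applies to the smoothed, reshaped and $m$ out of $n$ bootstraps, however their tuning parameters are chosen.

## 5. Discussion

Under cube root asymptotics, estimating the sampling distribution and attaining the nominal coverage are different problems. The first requires the curvature to be learned, and in the class $\mathcal G$ it cannot be solved at all. The second can be solved without tuning, by conditioning on the even part of the local process.

This conditioning is forced on any test that is exact for all even drifts. The following is the classical argument for Neyman structure, applied to the limit experiment.

**Proposition 5.1.** *Let $\phi$ be a bounded functional such that $E\phi(W-s)=\alpha$ for every even convex $s$ with $s(0)=0$. Let $\mathcal E$ be the even part of $W$. Then $E\{\phi(W-u^2)\mid\mathcal E\}=\alpha$ a.s.*

*Proof.* Let $k$ be smooth, even and compactly supported, with $k(0)=0$. The drift $u^2+tk(u)$ is convex for small $|t|$. By the Cameron–Martin formula,

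$$E\Big[\{\phi(W-u^2)-\alpha\}\exp\Big(-t\int k'\,dW\Big)\Big]=0$$

for small $|t|$. The left side is entire in $t$, so it vanishes for imaginary $t$. The functions $k'$ form a dense linear subspace of the odd functions in $L_2(\mathbb R)$. Hence the variables $\int k'\,dW$ generate the $\sigma$-field of $\mathcal E$ up to null sets, and the conclusion follows. ∎

The results have three limitations.

1. Reversibility is essential to the argument, by Proposition 2.1(i). It is automatic at a nondegenerate interior maximum when the noise is Gaussian with stationary increments. It fails on the boundary of the parameter space, and where $f$ has unequal one-sided derivatives. Likewise, (4.2) does not cover all sequences of smooth densities: it can fail when a point with $f'=0$ approaches $t_0$.
2. For $d>1$, exactness is proved for the joint region. Its projections give valid intervals of the right order for single coordinates, but these are in general conservative. Computing the region requires $B$ maximizations for each candidate value.
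3. The coverage error has been bounded only for the Grenander estimator, and finite sample performance has not been studied here.

## Appendix

*Proof of Theorem 4.3.* Put

$$\ell=\log n,\qquad r_n=n^{-1/3}\ell,\qquad K=\lfloor2nf_0r_n\rfloor,\qquad y_n=\frac{\gamma r_n}{16f_0},\qquad\beta=\frac\gamma{4nf_0^2}.$$

Thus $K\asymp n^{2/3}\ell$ and $\beta K\sim8y_n$. An event is called *negligible* if its probability is $O(1/n)$. Constants may depend on $f$ and $\alpha$. Write $z^0=z_n$ and $z^1=\mathbb F_n^*$.

*Step 1: localization.* Apply Lemma 4.1 with $r=r_n/4$ and $\eta=\gamma r_n/(64f_0)$. Then $D(\pm r)/r\sim\gamma r_n/8$ and $n\pi\eta^2\asymp\ell^3$. Also, $f_0|\bar\varepsilon|\le\gamma r_n/64$ outside a negligible event. Hence, outside a negligible event,

$$z^j(h)-f_0yh<0\qquad\text{for }|h|\ge r_n/4,\ |y|\le y_n,\ j=0,1.\tag{A.1}$$

*Step 2: coupling.* Order the observations by their distances $R_1<R_2<\cdots$ from $t_0$. For the $k$th nearest observation, let $s_k=\pm1$ be the side on which it lies, and let $\varepsilon_{(k)}$ be its bootstrap sign. The distribution function $\bar F$ of $|X_1-t_0|$ satisfies $\bar F(r)=2f_0r+O(r^3)$.

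The first $K$ spacings of a uniform sample of size $n$, multiplied by $n+1$, are within total variation distance $O(K/n)$ of independent standard exponential variables [Diaconis and Freedman (1987)]. So we may suppose that, on an event $\Omega'$ of probability $1-O(n^{-1/3}\ell)$,

$$(n+1)\bar F(R_k)=\Gamma_k,\qquad k\le K,$$

where the $\Gamma_k$ are partial sums of such variables. Outside a negligible event, $|\Gamma_k-k|\le Cn^{1/3}\ell$ and $\Gamma_k-\Gamma_{k-1}\le C\ell$ for all $k\le K$. On $\Omega'$ it then follows that $R_K\sim r_n$ and $2nf_0R_k=\Gamma_k+O(\ell^3)$.

Given the distances, the $s_k$ are independent, with means

$$m_k=\frac{f(t_0+R_k)-f(t_0-R_k)}{f(t_0+R_k)+f(t_0-R_k)}=-\frac{\gamma R_k}{f_0}+O(R_k^2).$$

The preceding bounds give $m_1+\dots+m_k=-\beta k^2+O(\ell^3)$ uniformly in $k\le K$.

We use the strong approximation of Sakhanenko (1984). If independent centered variables $\zeta_i$ satisfy $\lambda E|\zeta_i|^3e^{\lambda|\zeta_i|}\le E\zeta_i^2$, then there are independent centered normal variables $\zeta_i'$ with the same variances such that

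$$E\exp\Big\{c\lambda\max_k\Big|\sum_{i\le k}(\zeta_i-\zeta_i')\Big|\Big\}\le1+\lambda\Big(\sum_iE\zeta_i^2\Big)^{1/2},$$

where $c>0$ is absolute. Apply it three times: to the centered exponentials, to the $s_k-m_k$ conditionally on the distances and the $\Gamma_k$, and to the $\varepsilon_{(k)}$. In the second case the variances are $1-O(r_n^2)$, and replacing them by $1$ changes the partial sums by $o(1)$ outside a negligible event.

We obtain independent Brownian motions $v,w^0,w^1$ such that, on $\Omega'$ and outside a negligible event, uniformly in $k\le K$,

$$\sum_{i\le k}s_i=v(k)-\beta k^2+O(\ell^3),\qquad k-\Gamma_k=w^0(k)+O(\ell),\qquad\sum_{i\le k}\varepsilon_{(i)}=w^1(k)+O(\ell).$$

Let $\mathcal A$ be the $\sigma$-field generated by the data, the $\Gamma_k$, $v$ and $w^0$. The construction makes the bootstrap signs and $w^1$ independent of $\mathcal A$. So $P^*$ may be computed given $\mathcal A$.

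Let $0\le r\le R_K$, and let $k$ be the number of distances not exceeding $r$. Up to errors bounded by a constant,

$$2nz^0(\pm r)=\sum_{i\le k}s_i\pm(k-2nf_0r),\qquad2nz^1(\pm r)=\sum_{i\le k}s_i\pm\sum_{i\le k}\varepsilon_{(i)}.$$

Moreover, $2nf_0r=\Gamma_k+O(\ell^3)$, and $y(2nf_0r-k)=O(\ell^2)$ for $|y|\le y_n$. Define

$$Y^j(t)=v(|t|)-\beta t^2+{\rm sgn}(t)\,w^j(|t|),\qquad|t|\le K.$$

Outside a negligible event, the Brownian motions oscillate by $O(\ell)$ on each unit interval. Together with (A.1), this shows that on $\Omega'$, outside a negligible event,

$$|2n\Psi(f_0y;z^j)-\Psi(y;Y^j)|\le\eta_n:=C\ell^3\qquad\text{for }|y|\le y_n,\ j=0,1.\tag{A.2}$$

The function $\Psi(\cdot\,;Y^j)$ is continuous and nonincreasing, with range $\mathbb R$. So

$$J^j=\{y:|\Psi(y;Y^j)|\le\eta_n\}$$

is a compact interval. By (4.1), it contains $\Lambda^j:=\Lambda(Y^j)$.

Outside a negligible event, $|v|+|w^j|\le Cn^{1/3}\ell$ on $[0,K]$. On the other hand, $-\beta t^2+y_n|t|/2$ has maximum $y_n^2/(16\beta)\asymp n^{1/3}\ell^2$, attained at $|t|\sim K/32$. It follows that $\Psi(y_n/2;Y^j)<-\eta_n$ and $\Psi(-y_n/2;Y^j)>\eta_n$. Hence $J^j\subset[-y_n/2,y_n/2]$ outside a negligible event. By (A.2) and (4.1), on $\Omega'$ and outside a negligible event,

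$$\Delta_n/f_0\in J^0,\qquad\Delta_n^*/f_0\in J^1.\tag{A.3}$$

*Step 3: anticoncentration.* Drop the index $j$, and fix $|y|\le y_n$. The two suprema in $\Psi(y;Y)$ are independent, because $v+w$ and $v-w$ are. The first is the supremum of

$$X(t)=v(t)+w(t)-\beta t^2-yt,\qquad0\le t\le K.$$

The slope of its drift is at most $\mu=2\beta K+y_n=O(n^{-1/3}\ell)$ in absolute value. Outside a negligible event, $X<0$ on $[K/2,K]$.

Apart from that event, $\sup X\in[x,x+2\eta_n]$ requires $X$ to reach $\max(x,0)$ by time $K/2$, and then to rise by at most $2\eta_n$ during a further time $K/2$. The reflection formula for Brownian motion with drift gives

$$P\Big(\sup_{t\le T}\{W(t)-\mu t\}\le x\Big)\le2x(\mu+T^{-1/2}).$$

By the strong Markov property,

$$P(y\in J)\le C\eta_n(\mu+K^{-1/2})+O(1/n)=O(n^{-1/3}\ell^4).$$

Integrating over $|y|\le y_n$ yields

$$E\min(1,K^{1/2}|J|)=O(n^{-1/3}\ell^{11/2}).\tag{A.4}$$

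Write $w(t)=\zeta t+w'(t)$, where $\zeta=w(K)/K$ is $N(0,1/K)$ and is independent of $v$ and of the bridge $w'$. Then $J=\zeta+J'$ and $\Lambda(Y)=\zeta+\Lambda'$, where $J'$ and $\Lambda'$ are functions of $(v,w')$. The density of $\zeta$ is at most $K^{1/2}$. Therefore $\Lambda(Y)$ has a continuous conditional law given $v$, and

$$\sup_yP(y\in J\mid v)\le\delta(v):=E\{\min(1,K^{1/2}|J|)\mid v\}.\tag{A.5}$$

*Step 4: conclusion.* Let $H(y)=P(|\Lambda^j|\ge y\mid v)$. This function is continuous and is the same for $j=0,1$. Let $\Omega''\in\mathcal A$ be the event that

$$\Delta_n/f_0\in J^0\qquad\text{and}\qquad P(\Delta_n^*/f_0\notin J^1\mid\mathcal A)\le n^{-1/2}.$$

By (A.3) and Markov's inequality, $P(\Omega'')=1-O(n^{-1/3}\ell)$.

If two points of $J^j$ have absolute values on opposite sides of $y$, then $J^j$ contains $y$ or $-y$. So on $\Omega''$, by (A.5),

$$\sup_{y\ge0}\big|P^*(|\Delta_n^*|\ge f_0y)-H(y)\big|<\delta':=2\delta(v)+2n^{-1/2}.$$

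By (A.4), $E\delta'=O(n^{-1/3}\ell^{11/2})$. We may discard the event $\{\delta'\ge\min(\alpha,1-\alpha)\}$, whose probability is $O(E\delta')$. Choose $q_\pm$, depending on $v$, with $H(q_\pm)=\alpha\pm\delta'$. On $\Omega''$,

$$|\Delta_n|\le f_0q_+\ \Longrightarrow\ f_0\in I_n\ \Longrightarrow\ |\Delta_n|\le f_0q_-.$$

On $\Omega''$, the events $\{|\Delta_n|\le f_0q_\pm\}$ and $\{|\Lambda^0|\le q_\pm\}$ can differ only if $J^0$ contains $q_\pm$ or $-q_\pm$. By (A.5), this has probability at most $2E\delta(v)$. Finally,

$$P(|\Lambda^0|\le q_\pm\mid v)=1-\alpha\mp\delta'.$$

The coverage probability therefore differs from $1-\alpha$ by $O(n^{-1/3}\ell^{11/2})$. ∎
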